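# The critical coupling of the singular parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mueller and Tribe constructed measure-valued solutions of the multiplicative stochastic heat equation with noise covariance $|x-y|^{-2}$ in dimension $d\ge3$, for couplings up to the second-moment threshold $(d-2)/2$. We settle existence for every coupling. There is a critical value $\kappa_c$ such that a unique strong solution exists for $\kappa\le\kappa_c$, including $\kappa=\kappa_c$, and no nonzero solution exists for $\kappa>\kappa_c$. We characterize $\kappa_c$ by an exact relation for fractional-moment exponents. We deduce that $\kappa_c>(d-2)/2$ for all $d\ge5$, that $\kappa_c\sim d/\sqrt2$ as $d\to\infty$, and that $0.5\le\kappa_c<0.51$ for $d=3$.

## 1. Introduction

Let $d\ge3$ and $\kappa>0$, and consider

$$
\partial_tu=\tfrac12\Delta u+\kappa u\dot F,\qquad \mathbb E[\dot F(t,x)\dot F(s,y)]=\delta(t-s)R(x-y),\qquad R(x)=|x|^{-2}.\tag{1.1}
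$$

The equation is invariant under diffusive scaling, so $\kappa$ cannot be scaled away. Put $\kappa_2=(d-2)/2$.

### Previous results

Mueller and Tribe [16] proved existence, and uniqueness in law under a second-moment bound, for $\kappa<\kappa_2$. They noted that their chaos expansion also converges at $\kappa_2$. They showed that the solutions are singular measures whose total mass, if initially finite, tends to zero. They left open solutions without second moments, strong solutions, and the speed of extinction.

Dunlap, Hairer and Li [10] studied (1.1) and semilinear versions with a logarithmically vanishing coupling. They suggest viewing the Mueller–Tribe process as an analogue of the critical two-dimensional stochastic heat flow [7]. For bounded covariances of order $|x|^{-2}$ at infinity, a case left open by Lacoin [14], Cao, Rang and Wu [6] showed that the polymer free energy vanishes at small coupling and is negative at large coupling. To my knowledge, no existence result for (1.1) was known for any $\kappa>\kappa_2$.

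For lattice polymers in an i.i.d. environment, the critical point lies strictly beyond the $L^2$ threshold [3, 4], and Junk and Lacoin [12] proved that weak disorder holds at the critical point. Those results concern short-range noise and a nonzero long-time limit of the partition function. In (1.1) that limit is zero for every $\kappa$, and the question is whether the equation has a solution at all.

### Definitions

Write $R=g*g$ with $g(x)=c_d|x|^{-(d+2)/2}$, and $\dot F=g*\dot W$ with $\dot W$ a space-time white noise. Let $G_t$ be the heat kernel of $\frac12\Delta$, $P_t$ its semigroup, and $\mathbf P_\mu$ Wiener measure with initial measure $\mu$. Let $\mathcal M$ be the space of nonnegative Radon measures with the vague topology. Call $\mu\in\mathcal M$ *tempered* if $\mu(e^{-a|x|})<\infty$ for some $a$.

A *solution* from $\mu$ is a continuous adapted $\mathcal M$-valued process $u$, on a filtered space carrying a white noise $W$, with the following properties. For some $a$, all $t$ and all compact $K$, almost surely

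$$
\int_0^tu_s(e^{-a|x|})\,ds+\int_0^t\!\!\iint_{K^2}R(x-y)\,u_s(dx)u_s(dy)\,ds<\infty,\tag{1.2}
$$

and for all $f\in C_c^2$,

$$
u_t(f)=\mu(f)+\int_0^tu_s(\tfrac12\Delta f)\,ds+\kappa\int_0^t\!\!\int g*(fu_s)(x)\,W(ds\,dx).\tag{1.3}
$$

A solution is *strong* if it is adapted to the completed filtration of $W$. No moments are assumed. By martingale representation, solutions of the martingale problem of [16] are solutions in this sense on an enlarged space.

Let $\varphi$ be a bounded even probability density. Put $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$, $g_\varepsilon=g*\varphi_\varepsilon\in L^2$ and $R_\varepsilon=g_\varepsilon*g_\varepsilon$. With $g_\varepsilon$ in place of $g$, equation (1.3) is solved by

$$
u^\varepsilon_t(f)=\int f(\omega_t)\exp\Big(\kappa\int_0^t\!\!\int g_\varepsilon(x-\omega_s)W(ds\,dx)-\tfrac12\kappa^2R_\varepsilon(0)t\Big)\mathbf P_\mu(d\omega).\tag{1.4}
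$$

For $\mu=G_1\,dx$ and $p,r\ge1$, define

$$
M_p(r)=\lim_{\varepsilon\to0}\mathbb E\big[u^\varepsilon_{r-1}(1)^p\big]\in[1,\infty],\qquad \Lambda_\kappa(p)=\limsup_{r\to\infty}\frac{\log M_p(r)}{\log r}.
$$

By Lemma 2.2, the first limit exists and does not depend on $\varphi$.

### New results

**Theorem 1 (sharp transition).** There is $\kappa_c=\kappa_c(d)\in[\kappa_2,\infty)$ with the following properties.

(a) Let $\kappa\le\kappa_c$, and let $\mu$ be tempered and absolutely continuous. There is exactly one strong solution $U$ from $\mu$. It has mean $P_t\mu$. For every mollifier, $u^\varepsilon\to U$ in probability in $C([0,\infty),\mathcal M)$.

(b) Let $\kappa>\kappa_c$, and let $\mu\ne0$ be tempered. There is no solution from $\mu$, strong or otherwise. Moreover $u_t^\varepsilon\to0$ in probability for every $t>0$.

**Theorem 2 (exact criterion).** There is a constant $C_d$ such that:

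(a) $\kappa\le\kappa_c$ if and only if there is $p\in[1+2/d,2]$ with $M_p(r)\le C_d\,r^{(d(p-1)-2)/4}$ for all $r\ge1$.

(b) $\kappa<\kappa_c$ if and only if $4\Lambda_\kappa(p)<d(p-1)-2$ for some $p\in(1,2]$.

Moreover, $\kappa_c$ is the unique coupling at which

$$
\min_{1<p\le2}\big[\,4\Lambda_\kappa(p)-d(p-1)+2\,\big]=0 .
$$

**Theorem 3 (location).**

(a) $\kappa_c>\kappa_2$ for every $d\ge5$.

(b) With maxima taken over $p\in[1+2/d,2]$,

$$
\max_p\frac1{2p}\Big(d-\frac2{p-1}\Big)^2\ \le\ \kappa_c^2\ \le\ \max_p\frac1{2p}\Big(d^2-\frac4{(p-1)^2}\Big).
$$

In particular, $d/\sqrt2-\sqrt{2d}\le\kappa_c<d/\sqrt2$.

(c) $0.5\le\kappa_c(3)<0.51$ and $1\le\kappa_c(4)<1.06$.

The proof also gives a polynomial rate of extinction.

**Corollary 4.** For $\kappa\le\kappa_c$, $\mu=G_1\,dx$ and $0<p<1$, we have $\mathbb E[U_t(1)^p]\le(1+t)^{-p(1-p)\kappa^2/(4d)}$.

I do not decide whether $\kappa_c=\kappa_2$ for $d=3,4$. Uniqueness is asserted among strong solutions.

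### Method

Sections 2 and 3 show that (1.1) is solvable exactly when white noise shifted by $\kappa g(x-B_t)$, with $B$ an unobserved Brownian motion, has an absolutely continuous law. This viewpoint comes from Gaussian multiplicative chaos [13, 18].

The two main steps follow. Section 4 uses a branching test to show that absolute continuity forces a moment bound with a universal constant. Searching for rare favourable regions along a size-biased path is an idea also used in [12], and the exponent $1+2/d$ appears for lattice polymers in [11]. Section 5 shows that any strict improvement of the exponent in this bound gives absolute continuity at slightly larger couplings. Section 6 estimates $\Lambda_\kappa$, and Section 7 concludes.

Throughout, we write

$$
\nu=\nu(p)=\tfrac12d(p-1)-1,\qquad \mathbf G=\mathbf P_{G_1dx}.
$$

## 2. Likelihood ratios

Let $\mathbb P$ be the law of white noise on the space of distributions on $(0,\infty)\times\mathbb R^d$. For a path $\omega$, put $h_\omega(t,x)=g(x-\omega_t)$. Let $A$ be a finite union of bounded time intervals, and let $m$ be a finite measure on paths over a bounded interval containing $A$. Define $\mathbb Q_{m,A}$ as the image of $\mathbb P\otimes m$ under

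$$
(W,\omega)\mapsto W+\kappa1_Ah_\omega .
$$

Since $1_Ah_\omega\in L^1+L^2$, the variable $W(\psi)$ is defined under all these measures for each bounded $\psi\in L^2$, by bounded smooth approximation.

If $\mathbb Q_{m,A}\ll\mathbb P$, write $Z(m,A)$ for the density. It depends only on the noise at times in $A$, and it is characterized by

$$
\mathbb E\big[Z(m,A)\,e^{iW(\psi)+\|\psi\|_2^2/2}\big]=\int e^{i\kappa\langle1_Ah_\omega,\psi\rangle}m(d\omega).\tag{2.1}
$$

For a self-adjoint contraction $C$ of $L^2$, let $\Gamma(C)$ be its second quantization. This is the symmetric Markov operator taking $e^{iW(\psi)+\|\psi\|^2/2}$ to the same expression with $C\psi$ in place of $\psi$. By (2.1), for $0\le\rho\le1$ the operator $\Gamma(\rho)$ takes the density at coupling $\kappa$ to the density at coupling $\rho\kappa$. We use Nelson's hypercontractivity [17]:

$$
\|\Gamma(\rho)F\|_q\le\|F\|_p\qquad\text{if }1<p\le q\text{ and }\rho^2(q-1)\le p-1.\tag{2.2}
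$$

Fix an orthonormal basis $(e_i)$ of $L^2$ consisting of test functions whose span is dense in the test functions. Put $a_i(\omega)=\kappa\langle1_Ah_\omega,e_i\rangle$. On $\mathcal G_k=\sigma(W(e_i):i\le k)$, the measure $\mathbb Q_{m,A}$ has density

$$
Z_k=\int\exp\Big(\sum_{i\le k}\big(a_iW(e_i)-\tfrac12a_i^2\big)\Big)dm .
$$

Set $N_p(m,A)=\sup_k\mathbb EZ_k^p$ for $p\ge1$. It has the following properties.

* For $p>1$, it is finite exactly when $\mathbb Q_{m,A}$ has a density in $L^p$, and then it equals $\mathbb EZ(m,A)^p$. This is martingale convergence.
* It is nondecreasing in $m$, in $A$ (by conditional expectation), and in $\kappa$ (by applying $\Gamma(\rho)$).
* It depends only on the marginal of $m$ on $A$, and it is multiplicative for product measures on disjoint time sets.
* It is lower semicontinuous in $(\kappa,p,A)$, where sets converge in Lebesgue measure. Indeed $g*e_i$ is bounded, so each $\mathbb EZ_k^p$ is continuous.

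**Symmetry.** Let $\sigma$ be a smooth diffeomorphism of time intervals and $k$ a smooth path. Transform paths by

$$
\tilde\omega(\sigma(s))=|\sigma'(s)|^{1/2}\omega(s)+k(s).\tag{2.3}
$$

The map $\psi\mapsto\tilde\psi$ given by $\tilde\psi(\sigma(s),|\sigma'(s)|^{1/2}x+k(s))=|\sigma'(s)|^{-(d+2)/4}\psi(s,x)$ is unitary on $L^2$. It therefore preserves white noise. It also takes $h_\omega$ to $h_{\tilde\omega}$. Thus (2.3) preserves absolute continuity, the law of $Z$, and $N_p$.

**Lemma 2.1.** Each $\kappa$ is of exactly one of the following two types.

* *Regular:* $\mathbb Q_{m,A}\ll\mathbb P$ for all $A$ and all finite $m\ll\mathbf G$.
* *Singular:* $\mathbb Q_{m,(0,t)}\perp\mathbb P$ for all $t>0$, all $\mu$ and all finite $m\ll\mathbf P_\mu$.

Every coupling smaller than a regular one is regular.

*Proof.* Choose a $\mathbb P$-null set $D$, depending on the noise in $(0,t)$, that carries the singular part of $\mathbb Q_{\mathbf G,(0,t)}$. Put $\theta_t(\omega)=\mathbb Q_{\delta_\omega,(0,t)}(D^c)$. For any other null set $D'$ we have $\mathbb Q_{\mathbf G,(0,t)}(D'\setminus D)=0$, so

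$$
\theta_t(\omega)\le\mathbb Q_{\delta_\omega,(0,t)}\big((D')^c\big)\quad\text{for }\mathbf G\text{-a.e. }\omega .
$$

This minimality determines $\theta_t$ and involves only the null sets of $\mathbf G$.

By (2.3) and the Cameron–Martin theorem, $\theta_t$ is invariant under smooth shifts of the path. These shifts act ergodically, so $\theta_t$ is a.e. constant. By scaling, the constant $\theta$ does not depend on $t$.

Now take $t=2$, and let $D'$ be the union of the null sets for $(0,1)$ and $(1,2)$. Given $\omega$, the two pieces of noise are independent, so $\theta\le\theta^2$. Hence $\theta\in\{0,1\}$.

If $\theta=1$, then $\kappa$ is regular. If $\theta=0$, restrict to the times $(t/2,t)$. There $\mathbf P_\mu$ is absolutely continuous with respect to $\mathbf G$, so $\kappa$ is singular. Monotonicity follows by applying $\Gamma(\rho)$. ∎

Define $\kappa_c$ as the supremum of the regular couplings.

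**Lemma 2.2.** Let $f\ge0$, and suppose that $m=f(\omega_t)\mathbf P_\mu$ is finite. Put $A=(0,t)$. If $\mathbb Q_{m,A}\ll\mathbb P$, then $u_t^\varepsilon(f)\to Z(m,A)$ in $L^1$. If $\mathbb Q_{m,A}\perp\mathbb P$, then $u^\varepsilon_t(f)\to0$ in probability. For every $p\ge1$, the moment $\mathbb E u^\varepsilon_t(f)^p$ is at most $N_p(m,A)$ and converges to it.

*Proof.* In the first case, (2.1) gives $u^\varepsilon_t(f)=\Gamma(\varphi_\varepsilon*)Z(m,A)$. These operators contract every $L^p$ and converge strongly to the identity in $L^1$. This proves the first claim and the moment bound.

In all cases, $\mathbb E[u^\varepsilon_t(f)\mid\mathcal G_k]\to Z_k$ in every $L^p$. Jensen's inequality gives

$$
\liminf_\varepsilon\mathbb Eu^\varepsilon_t(f)^p\ge\mathbb EZ_k^p,\qquad\limsup_\varepsilon\mathbb E[u_t^\varepsilon(f)\wedge1]\le\mathbb E[Z_k\wedge1].
$$

Let $k\to\infty$. In the singular case $Z_k\to0$ almost surely. ∎

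In particular, $M_p(r)=N_p(\mathbf G,(0,r-1))$.

**Lemma 2.3.** Let $\kappa$ be regular, let $m=e^{-b|\omega_t-z|^2/2}\mathbf G$ with $b>0$, and let $|m|$ be its mass. Then $Z(m,(0,t))/|m|$ has the law of $Z(\mathbf G,(0,r-1))$, where $r=(1+t)(1+bt)$.

*Proof.* The measure $m/|m|$ is the law of $(X_{1+s})_{s\le t}$, where $X$ is a Brownian bridge from $0$ to $z$ of duration $T=1+t+1/b$. Write $X_s=sz/T+(1-s/T)B_{\sigma(s)}$, with $\sigma(s)=s/(1-s/T)$ and $B$ a Brownian motion from $0$. This is a transformation of the form (2.3), and $\sigma(1+t)/\sigma(1)=r$. Now rescale. ∎

**Second moments.** If $\varphi$ is the Poisson kernel, then $R=c\int_0^\infty y^{d-3}\varphi_y\,dy$, and the semigroup property gives $R_\varepsilon\uparrow R$. Hence

$$
M_2(r)=E\exp\Big(\kappa^2\int_1^r|B_s-B'_s|^{-2}ds\Big)
$$

for independent Brownian motions $B,B'$ from $0$. This is infinite for $\kappa>\kappa_2$ and $r>1$, by [2].

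For $\kappa\le\kappa_2$, put $\alpha=\alpha(\kappa)=\kappa_2-(\kappa_2^2-\kappa^2)^{1/2}$. Yor's change of Bessel dimension ([19]; see [16, §2]) gives $M_2(r)=E(\varrho_r/\varrho_1)^\alpha$. Here $\varrho$ is a Bessel process from $0$, of dimension $d$ before time $1$ and $d-2\alpha$ afterwards. Thus $M_2(r)\asymp r^{\alpha/2}$, and

$$
\Lambda_\kappa(2)=\alpha/2\quad(\kappa\le\kappa_2),\qquad\kappa_c\ge\kappa_2.\tag{2.4}
$$

## 3. Solutions exist exactly at regular couplings

**Proposition 3.1.** The conclusions of Theorem 1(a) hold for regular $\kappa$, and those of Theorem 1(b) hold for singular $\kappa$.

*Proof.* **Existence.** Let $\kappa$ be regular and $\mu$ absolutely continuous. For $f\in C_c^2$, consider the martingales

$$
u^\varepsilon_t(f)-\mu(f)-\int_0^tu^\varepsilon_s(\tfrac12\Delta f)\,ds=\kappa\int_0^t\!\!\int g_\varepsilon*(fu^\varepsilon_s)\,dW .
$$

By Lemma 2.2 and dominated convergence, they converge in $L^1$ at each time. By Doob's inequality, they converge locally uniformly in probability, and so does $u^\varepsilon_\cdot(f)$. Using countably many $f$, we obtain a limit $U$ in $C([0,\infty),\mathcal M)$. It satisfies $U_t(f)=Z(f(\omega_t)\mathbf P_\mu,(0,t))$ for $f\ge0$, so it has mean $P_t\mu$.

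The quadratic variations of differences of these martingales tend to zero in probability. Hence the integrands converge in probability in $L^2([0,t]\times\mathbb R^d)$. Pairing with a test function $\psi$, and using that $g_\varepsilon*\psi\to g*\psi$ uniformly, identifies the limit as $g*(fU_s)$. This proves (1.3). It also gives finiteness of the second term in (1.2), because for $f\ge0$

$$
\|g*(fU_s)\|_2^2=\iint f(x)f(y)R(x-y)\,U_s(dx)U_s(dy).
$$

The first term in (1.2) has finite mean.

For finite $\mu$ the argument also applies to $f=1$. So $U_t(1)$ has a continuous martingale version with

$$
d\langle U(1)\rangle_t=\kappa^2\iint R(x-y)\,U_t(dx)U_t(dy)\,dt.\tag{3.1}
$$

**Domination.** Let $\kappa$ be arbitrary, and let $u$ be any solution from a tempered $\mu$. We claim that for $0\le f\in C_c^\infty$ and every nonnegative functional $H$ of the noise up to time $t$,

$$
\mathbb E[u_t(f)H(W)]\le\int H\,d\mathbb Q_{f(\omega_t)\mathbf P_\mu,(0,t)}.\tag{3.2}
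$$

By approximation it suffices to take $H=F(Y_t)$, where $0\le F\in C_b^\infty(\mathbb R^k)$ and $Y_s=(W(1_{(0,s)}e_i))_{i\le k}$. Put $V_i=\kappa g*e_i$. With $B$ an independent Brownian motion from $0$, let

$$
\phi(s,x,y)=E\Big[f(x+B_{t-s})\,F\Big(y+Y_t-Y_s+\int_s^tV(r,x+B_{r-s})\,dr\Big)\Big].
$$

This function is smooth. Both $\phi$ and $\nabla_x\phi$ decay faster than any exponential in $x$, uniformly in $(s,y)$. It solves

$$
\partial_s\phi+\tfrac12\Delta_x\phi+V\cdot\nabla_y\phi+\tfrac12\sum_{i,j}\langle e_i(s),e_j(s)\rangle\,\partial_{y_i}\partial_{y_j}\phi=0 .
$$

Take a smooth cutoff $\chi_K=\chi(\cdot/K)$ and apply Itô's formula to $u_s(\chi_K\phi(s,\cdot,Y_s))$. For sums of products of a function of $x$ and a function of $(s,y)$, the formula follows from (1.3). It extends to $\chi_K\phi$ by $C^2$ approximation and (1.2).

The cross variation produces the term $V\cdot\nabla_y\phi$. The drift therefore reduces to $u_s(\nabla\chi_K\cdot\nabla_x\phi+\frac12\phi\Delta\chi_K)$. Its absolute value is at most $\eta_Ku_s(e^{-a|x|})$, with constants $\eta_K\to0$.

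Let $\tau_n$ be the first time at which $\int_0^\cdot u_s(e^{-a|x|})\,ds=n$. A local martingale bounded below is a supermartingale, so for large $K$

$$
\mathbb E[u_t(f)F(Y_t);\ \tau_n>t]\le\mu(\phi(0,\cdot,0))+n\eta_K .
$$

Let $K\to\infty$ and then $n\to\infty$. This gives (3.2).

**Nonexistence.** If $\kappa$ is singular, apply (3.2) to the indicator of a set of full $\mathbb P$-measure and zero $\mathbb Q$-measure. We get $u_t=0$ for every $t>0$, so $\mu=0$ by continuity. The claim about $u^\varepsilon$ is Lemma 2.2.

**Uniqueness.** If $\kappa$ is regular and $u$ is strong, then (3.2) gives $u_t\le U_t$. Thus $U-u$ is a nonnegative solution from the zero measure. It vanishes by (3.2). ∎

## 4. Regularity forces a moment bound

**Proposition 4.1.** If $\kappa$ is regular, there is $p\in[1+2/d,2]$ such that $M_p(r)\le C_d\,r^{\nu(p)/2}$ for all $r\ge1$.

Let $\square=[0,1)^{2d}$. Let $\mathbf B\ll\mathbf G$ be the law of a Brownian bridge $\xi$ on $[0,1]$ whose pair of endpoints is uniform in $\square$. Take disjoint intervals $I_j=[t_j,t_j+\delta]\subset(0,1)$ for $1\le j\le J$, and put $A=(0,1)\setminus\bigcup_jI_j$. For $a\in\mathbb Z^{2d}$, define

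$$
E_j(\xi)=\delta^{-1/2}(\xi_{t_j},\xi_{t_j+\delta}),\qquad Y_{j,a}=Z\big(1\{E_j\in a+\square\}\mathbf B,\ A\big).
$$

We fix measurable versions of the $Y_{j,a}$ as functions of the noise on $A$.

**Lemma 4.2.** If $\kappa$ is regular, then $\sum_{j,a}\mathbb EY_{j,a}^p\le4^d$ for some $p\in[1,2]$.

*Proof.* **Step 1: a tree of candidate locations.** Iterating the pattern $(I_j)$ gives nested intervals $I_v$ of length $\delta^{|v|}$, indexed by words $v$ in $\{1,\dots,J\}$. Attach to each nonempty word an independent uniform variable $S_v\in\square$, independent of everything else.

A *frame* on $I_v$ is an affine function $I_v\to\mathbb R^d$. To view a path or a noise in a frame, subtract this function from the space variable and rescale $I_v$ diffusively to $[0,1]$. This is a transformation of the form (2.3).

Each node of our tree carries a word and a frame. The root has the empty word and the zero frame. A node with word $v$ has one child for each triple $(j,a,c)$ with

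$$
a\in\mathbb Z^{2d},\qquad c\in S_{vj}+\mathbb Z^{2d},\qquad(a+\square)\cap(c+\square)\ne\emptyset .
$$

There are at most $4^d$ choices of $c$ for each $(j,a)$. The child has word $vj$. Its frame, in the parent's coordinates, is the affine function on $I_j$ with endpoint values $\sqrt\delta\,c$. Its *weight* is $Y_{j,a}$, evaluated on the noise viewed in the parent's frame.

Fix an integer $k\ge1$ and a number $z>0$. Split the ancestral line of a node of generation $nk$ into $n$ consecutive groups of $k$ weights. Call the node *retained* if each group has product at least $z$. Let $K_n$ be the number of retained nodes of generation $nk$. With independent copies $Y^{(i)}$ of $Y$, put

$$
\mathfrak m=\sum_{(j_i,a_i)_{i\le k}}\mathbb E\Big[\prod_{i\le k}Y^{(i)}_{j_i,a_i}\ ;\ \prod_{i\le k}Y^{(i)}_{j_i,a_i}\ge z\Big].
$$

Along an ancestral line the weights use disjoint time sets. Under $\mathbb P$, given the shifts $S_v$, they are therefore independent and distributed as the corresponding $Y_{j,a}$. Markov's inequality gives

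$$
\mathbb EK_n\le(4^{dk}\mathfrak m/z)^n.\tag{4.1}
$$

**Step 2: the true nodes.** Let $\mathbb Q$ be the joint law of the shifts, of $\xi\sim\mathbf B$, and of $W=W^0+\kappa1_{(0,1)}h_\xi$, where $W^0$ is an independent white noise. Call the root *true*. Call a child $(j,a,c)$ of a true node *true* if $E_j$, evaluated on the path in the parent's frame, lies in both $a+\square$ and $c+\square$. Each word has exactly one true node.

Condition on $\xi$ and $W^0$ outside the interiors of the $I_j$. This determines the weights of the true children of the root. Viewed in the frame of the $j$th true child, the path is a standard bridge plus the linear interpolation of $E_j-c$. Because of the random shifts, the vectors $E_j-c$ are independent, uniform in $\square$, and independent of $\xi$. Also $W^0$, viewed in these frames, gives independent white noises.

Hence the pairs (path, noise) seen by the true children are independent copies of the pair seen by the root, and they are independent of the children's weights. By the definition of $Y_{j,a}$ as a density, the weight $w_j$ of the $j$th true child satisfies

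$$
\mathbb E_{\mathbb Q}F(w_j)=\sum_a\mathbb E[Y_{j,a}F(Y_{j,a})].
$$

It follows that the true retained nodes form a Galton–Watson process with at most $J^k$ offspring and mean $\mathfrak m$.

**Step 3: a test.** We claim that

$$
\mathfrak m\le\max(1,\,4^{dk}/z).\tag{4.2}
$$

Suppose not. By (4.1), $K_n\mathfrak m^{-2n}\to0$ in $\mathbb P$-probability. By regularity, the same holds in $\mathbb Q$-probability.

For each retained node of generation $nk$, take the space-time set that appears as $(0,1)\times[0,1]^d$ in its frame. Each has volume $v_n=\delta^{nk(d+2)/2}$. Let $D_n$ be their union, and put

$$
\Xi_n=\mathfrak m^{-n}v_n^{-1/2}\,W(1_{D_n}).
$$

The set $D_n$ lies over the intervals of generation $nk$, and it is determined by the shifts and the noise outside those intervals. Under $\mathbb P$, the variable $\Xi_n$ is therefore conditionally centred Gaussian, with variance at most $K_n\mathfrak m^{-2n}$. So $\Xi_n\to0$ in $\mathbb P$-probability, and hence in $\mathbb Q$-probability.

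Under $\mathbb Q$, the contribution of $W^0$ to $\Xi_n$ tends to zero for the same reason, now conditioning also on $\xi$. Since $g>0$, the contribution of $\kappa h_\xi$ is at least

$$
\kappa\,\mathfrak m^{-n}\sum_{v\text{ true, retained}}\zeta_v,\qquad\zeta_v=\int_0^1\!\!\int_{[0,1]^d}g(x-\xi^v_s)\,dx\,ds .
$$

Here $\xi^v$ is the path in the true frame of $v$. By Step 2, the $\zeta_v$ of generation $nk$ are i.i.d. and independent of the set of true retained nodes. They are positive and bounded.

Since $\mathfrak m>1$, the Galton–Watson martingale is bounded in $L^2$ and has a positive limit with positive probability. By the law of large numbers, $\Xi_n$ does not tend to zero in $\mathbb Q$-probability. This contradiction proves (4.2).

**Step 4: from tails to moments.** Let $X,X_1,X_2,\dots$ be i.i.d. with the $\mathbb Q$-law of $\log w_j$, where $j$ is uniform. Then $\mathfrak m=J^kP(X_1+\dots+X_k\ge\log z)$. Cramér's theorem, which needs no moment assumption [8], states that for every real $x$

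$$
\lim_k\tfrac1k\log P(X_1+\dots+X_k\ge kx)=\inf_{\theta\ge0}\big(\log Ee^{\theta X}-\theta x\big).
$$

Put $\psi(\theta)=\log\sum_{j,a}\mathbb EY_{j,a}^{1+\theta}-\theta\log4^d$. This function is convex and lower semicontinuous, and $\psi(0)=\log J$. Taking $z=4^{dk}e^{ky}$ in (4.2) gives

$$
\inf_{\theta\ge0}\big(\psi(\theta)-\theta y\big)\le\max(0,-y)\qquad(y\in\mathbb R).\tag{4.3}
$$

Suppose that $\min_{[0,1]}\psi>0$. By (4.3) with $y=0$, the function $\psi$ takes a value below this minimum at some $\theta>1$. It therefore has a supporting line at $1$ of slope $y<0$. For this $y$, (4.3) reads $\psi(1)-y\le-y$, a contradiction. So $\psi(\theta)\le0$ for some $\theta\in[0,1]$, and we take $p=1+\theta$. ∎

*Proof of Proposition 4.1.* For a large integer $\ell$, let $\delta=2^{-\ell}$, and let the $t_j$ be the points of $\frac13+\ell\delta\mathbb Z$ in $[\frac13,\frac12]$. Lemma 4.2 gives an exponent $p_\ell$. Pass to a subsequence along which $p_\ell\to p\in[1,2]$. Below, $c>0$ denotes constants depending only on $d$.

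Fix $L\ge2$, and let $n$ be the largest integer with $L^n\delta\le1/100$. Moving outwards from $I_j$ on each side, mark in succession gap $0$, block $0$, gap $1$, …, block $n-1$, gap $n$. Gap $i$ has length $2L^i\delta$, and block $i$ has length $L^{i+1}\delta$. The total length on each side is at most $6/100$.

Take $a=(a_0,a_0)$ such that $x_0=\sqrt\delta\,a_0$ satisfies $|x_0|\le1$. Since $G_1\le1$, we have $\mathbf B\ge1\{(\xi_0,\xi_1)\in\square\}\mathbf P_{dx}$. Under $\mathbf P_{dx}$ we may first choose the positions at the ends of $I_j$, with density $G_\delta(x-y)$, and then run independent Brownian motions outwards. Across gap $i$ we use, with $\tau=L^i\delta$,

$$
G_{2\tau}(x-y)\ge2^{-d/2}\,e^{-|x-x_0|^2/(2\tau)}\,G_\tau(y-x_0).
$$

The event $E_j\in a+\square$, weighted by the exponential factors from the two gaps numbered $0$, has mass at least $c\delta^{d/2}$. After gap $n$, each Brownian motion ends in $[0,1)^d$ with probability at least $c$.

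Consequently, the marginal of $1\{E_j\in a+\square\}\mathbf B$ on the $2n$ blocks dominates $c^{n+1}\delta^{d/2}$ times a product measure. Up to translation, scaling and time reversal, each factor is the measure

$$
m_L=e^{-|\omega_L|^2/(2L)}\,\mathbf G\quad\text{on }[0,L].
$$

The noise on the other intervals $I_{j'}$ is not used by $Y_{j,a}$. Within distance $x$ of $I_j$ on one side, these intervals have total length at most $x/\ell$. Block $i$ lies within distance $4L^{i+1}\delta$ of $I_j$. So, after a block is rescaled to $[0,L]$, the missing times have measure at most $4L/\ell$.

Let $q_\ell$ be the infimum of $N_{p_\ell}(m_L,A')$ over time sets $A'\subset(0,L)$ that miss at most this measure. Lower semicontinuity gives $\liminf q_\ell\ge N_p(m_L,(0,L))$. Monotonicity and multiplicativity give

$$
\mathbb EY_{j,a}^{p_\ell}\ge c^{n+1}\delta^{dp_\ell/2}q_\ell^{2n}.
$$

There are at least $c\ell^{-1}\delta^{-1-d/2}$ such pairs $(j,a)$. Therefore

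$$
4^d\ge c^{n+1}\ell^{-1}\delta^{\nu(p_\ell)}q_\ell^{2n}.
$$

Take $2n$th roots and let $\ell\to\infty$. Since $\delta^{1/n}\to1/L$ and $\ell^{1/n}\to1$, we get $N_p(m_L,(0,L))\le c^{-1/2}L^{\nu(p)/2}$.

Finally, $|m_L|\ge3^{-d/2}$, so Lemma 2.3 gives $N_p(m_L,(0,L))\ge3^{-d}M_p(L)$. The exponent $p$ does not depend on $L$. Since $M_p\ge1$, we must have $\nu(p)\ge0$, that is, $p\ge1+2/d$. The range $1\le r\le2$ follows by monotonicity. ∎

## 5. A strict moment bound can be continued

**Proposition 5.1.** Let $1+2/d<p\le2$.

(a) If $2p\kappa^2<\big(d-\frac2{p-1}\big)^2$, then $\kappa$ is regular.

(b) If $\Lambda_{\kappa_0}(p)<\nu(p)/2$, then some $\kappa>\kappa_0$ is regular.

### Functionals of measures

Let $\mathcal C$ be the class of functionals of finite measures of the form $\Phi(u)=\int u(f_\lambda)^p\,\pi(d\lambda)$, with $f_\lambda\ge0$ and $\pi$ a $\sigma$-finite measure. They are convex and $p$-homogeneous, with values in $[0,\infty]$. For a standard Gaussian vector $\gamma\in\mathbb R^d$, define

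$$
\mathcal T_b\Phi(u)=E_\gamma\Phi\big(e^{\sqrt{b/p}\,\gamma\cdot x-b|x|^2/2}u\big)=\Big(\frac{pb}{2\pi}\Big)^{d/2}\int\Phi\big(e^{-b|x-z|^2/2}u\big)\,dz .
$$

The first expression shows that $\mathcal T_b\mathcal T_{b'}=\mathcal T_{b+b'}$. Put

$$
\mathcal N=\int_0^\infty\mathcal T_b\,db,\qquad S_0(u)=u(1)^p,\qquad S_b=\mathcal T_bS_0 .
$$

Convolving Gaussians gives

$$
S_b(P_tu)=(1+bt)^{-\nu-1}S_{b/(1+bt)}(u),\qquad S_b(\delta_x)=1.\tag{5.1}
$$

In this section let $\sigma=\nu/2$, and put $\mathcal E=\int_0^\infty b^{\sigma-1}S_b\,db$ and $\Psi=\int_0^\infty b^\sigma S_b\,db$. Then

$$
\mathcal N\mathcal E=\sigma^{-1}\Psi,\qquad\int_0^\infty\Psi(P_tu)\,dt=\sigma^{-1}\mathcal E(u),\qquad\mathcal E(G_1)<\infty.\tag{5.2}
$$

The first identity follows from the semigroup property. For the second, use (5.1) and the variables $x=bt$, $\beta=b/(1+x)$, for which $db\,dt=dx\,d\beta/\beta$.

**Lemma 5.2.** With $c_p=p(p-1)^2/8$, every nonzero finite measure $u$ satisfies

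$$
\frac{p(p-1)}2\,u(1)^{p-2}\iint R(x-y)\,u(dx)u(dy)\le c_p\,\mathcal NS_0(u).
$$

*Proof.* We may assume $u(1)=1$. Let $F(\gamma)=u(e^{\sqrt{b/p}\,\gamma\cdot x-b|x|^2/2})$. By (2.2), a Gaussian integral, and Jensen's inequality,

$$
S_b(u)=\|F\|_p^p\ge\big\|\Gamma(\sqrt{p-1})F\big\|_2^p=\Big(\iint e^{-\frac{(p-1)b}{2p}|x-y|^2}du\,du\Big)^{p/2}\ge\iint e^{-\frac{(p-1)b}4|x-y|^2}du\,du .
$$

Integrate over $b$. ∎

We now use the Poisson mollifier, so that $R_\varepsilon\le R$. Write $\mathcal P^\kappa_t\Phi(u)=\mathbb E\Phi(u^\varepsilon_t)$ for the solution (1.4) from $u$. The operators $\mathcal P_t^\kappa$ form a semigroup on $\mathcal C$, and $\mathcal P^0_t\Phi=\Phi\circ P_t$. Minkowski's inequality gives

$$
\mathcal P^\kappa_t\Phi\le e^{\kappa^2R_\varepsilon(0)t}\,\mathcal P^0_t\Phi.\tag{5.3}
$$

**Lemma 5.3.** For $\Phi\in\mathcal C$ and $\kappa',\kappa''\ge0$, each of $\mathcal P^{\kappa'}_t\Phi$ and $\mathcal P_t^{\kappa''}\Phi$ is at most the other plus

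$$
c_p\,|\kappa'^2-\kappa''^2|\int_0^t\mathcal P^{\kappa'}_r\mathcal N\mathcal P^{\kappa''}_{t-r}\Phi\,dr .
$$

*Proof.* It suffices to take $\Phi(u)=u(f)^p$ with $0<u(P_tf)<\infty$. Use the coupling $\kappa(s)=\kappa'$ on $[0,r]$ and $\kappa(s)=\kappa''$ on $(r,t]$. The Gaussian field in (1.4) then has the bounded covariance $\int_0^t\kappa(s)^2R_\varepsilon(\omega_s-\omega_s')\,ds$. Gaussian integration by parts (Kahane's interpolation formula [13]) gives

$$
\frac d{dr}\mathbb Eu^\varepsilon_t(f)^p=(\kappa'^2-\kappa''^2)\frac{p(p-1)}2\,\mathbb E\Big[w(1)^{p-2}\iint R_\varepsilon(x-y)\,w(dx)w(dy)\Big].
$$

Here $w=v\,u^\varepsilon_r$, and $v(x)$ is the value of $u^\varepsilon_t(f)$ when started from $\delta_x$ at time $r$. Apply Lemma 5.2 to $w$. Since $v$ is independent of $u_r^\varepsilon$, we have $\mathbb E\,\mathcal NS_0(w)=\mathcal P_r^{\kappa'}\mathcal N\mathcal P^{\kappa''}_{t-r}\Phi(u)$. Integrate over $r$. ∎

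### Proof of Proposition 5.1

Put $\Phi^\kappa_T=\int_0^T\mathcal P^\kappa_t\Psi\,dt$. By (5.2) and (5.3),

$$
\Phi_T^\kappa\le C(\kappa,\varepsilon,T)\,\mathcal E.\tag{5.4}
$$

**Step 1: a sufficient condition.** Suppose that, uniformly in $T$ and $\varepsilon$,

$$
\Phi^{\kappa_0}_T(G_1)\le C_0,\qquad\mathcal N\Phi_T^{\kappa_0}\le C_1\Psi.\tag{5.5}
$$

For $\kappa>\kappa_0$, apply Lemma 5.3 with $(\kappa',\kappa'')=(\kappa,\kappa_0)$ and integrate over $t\le T$. This gives

$$
\Phi^\kappa_T(G_1)\le C_0+c_pC_1(\kappa^2-\kappa_0^2)\,\Phi^\kappa_T(G_1).
$$

The left side is finite by (5.4). If $c_pC_1(\kappa^2-\kappa_0^2)<1$, it is therefore bounded uniformly in $\varepsilon$.

By Fatou's lemma, there are then $t,b>0$ and $z$ such that $u^\varepsilon_t(e^{-b|x-z|^2/2})$ is bounded in $L^p$ along a sequence $\varepsilon\to0$. Its mean is a positive constant, so it cannot tend to zero in probability. By Lemmas 2.1 and 2.2, $\kappa$ is regular.

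For $\kappa_0=0$, (5.2) gives (5.5) with $C_1=\sigma^{-2}$. The condition $c_p\kappa^2<\sigma^2$ is exactly the one in (a). It remains to prove (5.5) under the hypothesis of (b). Write $\Phi=\Phi_T^{\kappa_0}$.

**Step 2: Gaussian initial data.** Choose $\lambda\in(0,\sigma)$ with $M_p(r)\le Cr^\lambda$ for all $r\geq1$. Lemmas 2.2 and 2.3, scaling, and (5.1) give

$$
\mathcal P_t^{\kappa_0}S_b(G_\tau)\le(1+b(\tau+t))^{-2\sigma-1}M_p\big((1+t/\tau)(1+bt)\big).
$$

Substituting $y=b(\tau+t)$, we obtain

$$
\Phi(G_\tau)\le C\int_0^\infty\frac{(1+t/\tau)^\lambda}{(\tau+t)^{\sigma+1}}\,dt\int_0^\infty y^\sigma(1+y)^{\lambda-2\sigma-1}dy=C_0\tau^{-\sigma}.
$$

Both integrals converge because $\lambda<\sigma$. The functional $\Phi$ is convex and translation invariant, so $\Phi(P_\tau u)\le C_0\tau^{-\sigma}S_0(u)$ for every $u$.

The measure $e^{-\beta|x-z|^2/2}P_ru$ is a mixture of Gaussians of variance $(\beta+1/r)^{-1}$. Also, $\mathcal T_\beta\Phi$ is itself convex and translation invariant. These two facts give, respectively,

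$$
\mathcal T_\beta\Phi(P_ru)\le C_0(\beta+1/r)^\sigma S_\beta(P_ru),\qquad\mathcal T_\beta\Phi(P_ru)\le\mathcal T_\beta\Phi(u).\tag{5.6}
$$

**Step 3: arbitrary initial data.** Fix $\tau>0$ and put $k=c_p\kappa_0^2$. We use Lemma 5.3 with $(\kappa',\kappa'')=(0,\kappa_0)$. For $t\le\tau$, apply it to $\Psi$ over time $t$. For $t>\tau$, apply it to $\mathcal P^{\kappa_0}_{t-\tau}\Psi$ over time $\tau$. Integrating over $t\le T$ gives

$$
\Phi(u)\le\sigma^{-1}\mathcal E(u)+\Phi(P_\tau u)+k\int_0^\tau\!\!\int_0^\infty\mathcal T_\beta\Phi(P_ru)\,d\beta\,dr .
$$

Let $\eta>0$. Where $\beta r>\eta$, use the first bound in (5.6) and then (5.2). Where $\beta r\le\eta$, use the second bound. The result is

$$
\Phi\le C_\eta\mathcal E+C_0\tau^{-\sigma}S_0+k\int_0^\infty\min(\tau,\eta/\beta)\,\mathcal T_\beta\Phi\,d\beta,
$$

with $C_\eta$ independent of $\tau$, $T$ and $\varepsilon$.

Now take $\tau=1/b$, apply $\mathcal T_b$, and integrate over $b$. For every $s>0$,

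$$
\int_0^s\min\Big(\frac1b,\frac\eta{s-b}\Big)db\le\int_0^s\sqrt{\frac\eta{b(s-b)}}\,db=\pi\sqrt\eta .
$$

Hence

$$
\mathcal N\Phi\le(C_\eta/\sigma+C_0)\Psi+k\pi\sqrt\eta\;\mathcal N\Phi .
$$

By (5.2) and (5.4), $\mathcal N\Phi$ is finite wherever $\Psi$ is. Choosing $\eta$ with $k\pi\sqrt\eta\le\frac12$ proves (5.5). ∎

## 6. Two estimates of the moment exponents

**Lemma 6.1.** If $1<p\le2$ and $M_p(r)<\infty$ for all $r$, then $2p\kappa^2\le d^2$ and

$$
4\Lambda_\kappa(p)\ge(p-1)\big(d-\sqrt{d^2-2p\kappa^2}\big)>0 .
$$

Moreover, the bound of Corollary 4 holds at every regular $\kappa$.

*Proof.* We treat $p>1$ and $p<1$ together. The definition of $S_b$ and formula (5.1) remain valid for $p<1$. Start from $G_1$, and write $U=U_{r-1}$, $Z=U(1)$ and $M(r)=\mathbb EZ^p$. Define

$$
I_\pm(r)=\mathbb E\Big[Z^{p-2}\iint|x-y|^{\pm2}\,U(dx)U(dy)\ ;\ Z>0\Big].
$$

By Cauchy–Schwarz, $I_+I_-\ge M^2$.

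Apply Itô's formula to $(\eta+Z)^p$, using (3.1) and localization, and let $\eta\downarrow0$. This shows that $M$ is locally absolutely continuous, with $M'=\frac12p(p-1)\kappa^2I_-$ almost everywhere. Put $\chi=rM'/((p-1)M)\ge0$. Then

$$
I_-=\frac{2\chi M}{p\kappa^2r}.
$$

Next, Lemma 2.3 and (5.1) give the exact identity

$$
\mathbb ES_b(U)=(1+br)^{-d(p-1)/2}M\big(r+br(r-1)\big).
$$

By Jensen's inequality, $(S_0-S_b)/(p-1)\ge0$. The measure $U$ almost surely has Gaussian tails, since its mean does. Taylor expansion of the first formula for $\mathcal T_b$ therefore gives

$$
\lim_{b\downarrow0}\frac{S_0(U)-S_b(U)}{(p-1)b}=\frac14Z^{p-2}\iint|x-y|^2\,U(dx)U(dy).
$$

At points where $M$ is differentiable, Fatou's lemma now yields $I_+\le4rM\big(\frac d2-(1-\frac1r)\chi\big)$. Combining the three relations,

$$
\chi\Big(\frac d2-\Big(1-\frac1r\Big)\chi\Big)\ge\frac{p\kappa^2}8\quad\text{for a.e. }r>1.\tag{6.1}
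$$

Letting $r\to\infty$ shows that $2p\kappa^2\le d^2$, and that the essential lower limit of $\chi$ is at least $(d-\sqrt{d^2-2p\kappa^2})/4$. Integrating $(\log M)'=(p-1)\chi/r$ proves the claim for $p>1$. Also, (6.1) gives $\chi\ge p\kappa^2/(4d)$ almost everywhere, which proves the claim for $p<1$. ∎

The next lemma uses a Gaussian convexity found in [1, 9] and applied to polymers by Liu and Xie [15]. In that form it would give Theorem 3(a) for $d\ge7$. We reach $d\ge5$ by varying a confining potential at the same time.

**Lemma 6.2.** For $\kappa\le\kappa_2$ and $1<p<2$,

$$
\frac{4\Lambda_\kappa(p)}p\le d-H,\qquad\text{where }H=\big((2-p)d^2+(p-1)(d-\alpha)^2\big)^{1/2} .
$$

*Proof.* Fix $r$ and let $A=(0,r-1)$. For a path functional $V$ with $e^V\in L^1(\mathbf G)$, put

$$
F_V(w)=\log\int\exp\Big(V+\sum_{i\le k}(a_iw_i-\tfrac12a_i^2)\Big)d\mathbf G .
$$

This is Lipschitz in $w$ and jointly convex in $(w,V)$. For a $k$-dimensional Brownian motion $\beta$, the Boué–Dupuis formula [5] states that

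$$
\frac1q\log Ee^{qF_V(\beta_1)}=\sup_vE\Big[F_V\Big(\beta_1+q\int_0^1v_s\,ds\Big)-\frac q2\int_0^1|v_s|^2ds\Big],
$$

with the supremum over adapted square-integrable $v$. The right side is jointly convex in $(q,V)$. Taking the supremum over $k$, we see that $f(q,V)=q^{-1}\log N_q(e^V\mathbf G,A)$ is jointly convex. It is also nondecreasing in $V$.

Write $X_s=\omega_{s-1}$. For $\theta>0$ and $c=(\theta-1)/2$, let

$$
V_\theta=-\frac c{2r}|X_r|^2-\frac{c(c+1)}2\int_1^r\frac{|X_s|^2}{s^2}\,ds .
$$

By Girsanov's theorem, $e^{V_\theta}\mathbf G$ has mass $((1+c)r^c)^{-d/2}$. After normalization it is the law of the diffusion with drift $-cX_s/s$ and initial variance $1/(1+c)$. Under this law, $s^cX_s$ is a Brownian motion run with the clock $s^\theta/\theta$. That is a transformation of the form (2.3), so

$$
N_q(e^{V_\theta}\mathbf G,A)=\big((1+c)r^c\big)^{-qd/2}M_q\Big(1+\frac{(1+c)(r^\theta-1)}\theta\Big).
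$$

Since $M_1=1$ and $M_2(r)\asymp r^{\alpha/2}$, as $r\to\infty$ we have

$$
\frac{4f(1,V_\theta)}{\log r}\to d-\theta d,\qquad\frac{4f(2,V_\theta)}{\log r}\to d-\theta(d-\alpha).
$$

Choose $\theta_1=d/H$ and $\theta_2=(d-\alpha)/H$, and average with the weights $2-p$ and $p-1$. The average of $\theta^2$ is $1$. So the average of $c(c+1)=(\theta^2-1)/4$ is zero, and the average of $c$ is nonpositive. Therefore $(2-p)V_{\theta_1}+(p-1)V_{\theta_2}\ge0$. Monotonicity and convexity give

$$
f(p,0)\le(2-p)f(1,V_{\theta_1})+(p-1)f(2,V_{\theta_2}).
$$

Multiply by $4/\log r$ and let $r\to\infty$. ∎

## 7. Proofs of the main results

**Theorem 3(b).** Let $\kappa$ be regular, and take $p$ from Proposition 4.1. Then $4\Lambda_\kappa(p)\le d(p-1)-2$. Lemma 6.1 gives $(p-1)\sqrt{d^2-2p\kappa^2}\ge2$, which is the upper bound. In particular $\kappa_c<d/\sqrt2$.

The lower bound is Proposition 5.1(a). For $d\ge4$, taking $p=1+2/\sqrt d$ gives

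$$
\kappa_c\ge\frac d{\sqrt2}(1-d^{-1/2})^2\ge\frac d{\sqrt2}-\sqrt{2d}.
$$

For $d=3$ the last expression is negative, so the bound is trivial.

**Theorem 1, Theorem 2(a) and Corollary 4.** Let $\kappa_n\uparrow\kappa_c$ be regular. Take $p_n$ from Proposition 4.1, and pass to a subsequence with $p_n\to p\ge1+2/d$. The constant $C_d$ does not depend on $n$. By lower semicontinuity, $M_p(r)\le C_dr^{\nu(p)/2}$ holds at $\kappa_c$.

Since $p>1$, the coupling $\kappa_c$ is regular. The regular couplings are therefore exactly $(0,\kappa_c]$. Theorem 1 now follows from Proposition 3.1 and (2.4), and Corollary 4 from Lemma 6.1. Theorem 2(a) follows from Proposition 4.1, because $M_p(r)=\infty$ for all $p,r>1$ at a singular coupling.

**Theorem 2(b).** The strict inequality forces $p>1+2/d$, and then $\kappa<\kappa_c$ by Proposition 5.1(b).

Conversely, let $\kappa<\kappa_c$. By part (a) and Lemma 6.1, there is $p$ with $0<\Lambda_{\kappa_c}(p)\le\nu(p)/2$. Put $q=1+(p-1)\kappa_c^2/\kappa^2>p$. Hölder's inequality and (2.2) give

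$$
\Lambda_\kappa(p)\le\frac{p-1}{q-1}\Lambda_\kappa(q)\le\frac{(p-1)q}{(q-1)p}\Lambda_{\kappa_c}(p)<\frac{\nu(p)}2 .
$$

Thus $4\Lambda_\kappa(p)-d(p-1)+2$ takes a negative value when $\kappa<\kappa_c$, has minimum zero when $\kappa=\kappa_c$, and is identically infinite when $\kappa>\kappa_c$.

**Theorem 3(a).** At $\kappa=\kappa_2$ we have $d-\alpha=(d+2)/2$. By Lemma 6.2 and Theorem 2(b), it suffices to find $p\in(1,2)$ with

$$
p^2\Big((2-p)d^2+(p-1)\frac{(d+2)^2}4\Big)>(d+2)^2 .
$$

Equality holds at $p=2$. The derivative of the left side there is $2(d+2)^2-4d^2$, which is negative for $d\ge5$. So every $p$ slightly below $2$ works.

**Theorem 3(c).** The lower bounds are (2.4). For the upper bounds, take $p$ from Theorem 2(a) at $\kappa_c$, and put $\kappa'=\kappa_c\sqrt{p-1}$. By (2.2), $\Lambda_{\kappa'}(2)/2\le\Lambda_{\kappa_c}(p)/p$. Hence $\kappa'\le\kappa_2$ and

$$
\alpha(\kappa')\le d-\frac{d+2}p\le\kappa_2 .
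$$

Now $\kappa'^2=\alpha(\kappa')(d-2-\alpha(\kappa'))$, and $x\mapsto x(d-2-x)$ increases on $[0,\kappa_2]$. Therefore

$$
\kappa_c^2\le\max_{1+2/d\le p\le2}\frac{(dp-d-2)(d+2-2p)}{p^2(p-1)} .
$$

For $d=3$, it suffices to show that $Q(p)=0.2601\,p^2(p-1)+6p^2-25p+25$ is positive on $[1,2]$. We have $Q(1.925)>0.00029$, $|Q'(1.925)|<0.01$ and $Q''\ge12$. So $Q>0.00029-0.01^2/24>0$.

For $d=4$, take $Q(p)=1.1236\,p^2(p-1)+8p^2-36p+36$. We have $Q(1.8)>0.03$, $|Q'(1.8)|<0.4$ and $Q''\ge16$. So $Q>0.03-0.4^2/32>0$. ∎
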